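\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\aux}{\hat{\tilde{\mu}}}
\newcommand{\prf}{\noindent{\bf Proof:} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Integrality and unitarity in gauged non-compact WZNW models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the gauged WZNW models associated with non-compact Hermitian symmetric spaces have a unitary state-space. Bj\"ornsson and Hwang proved that integer weights and level are sufficient, and found partial converses case by case. We prove the converse for all algebras in this class of rank at least two. For every antidominant highest weight and every dominant auxiliary weight, a non-zero state-space is unitary only if the auxiliary weight is integral. Otherwise both signs of the norm occur at every sufficiently large grade. Thus none of the non-integer weights left open by earlier work survives, even at integer level. As in that work, the mass-shell condition is not imposed. The proof constructs states from non-compact currents with large mode numbers, and reduces the signs of their norms to a walk in an alcove.
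\end{abstract}

\section{Introduction}

A string background with curved time is consistent only if the constraints remove all states of negative norm. WZNW models on non-compact groups are among the few backgrounds where this can be examined exactly. The best known is $SL(2,\R)$, whose no-ghost theorem rests on the unitarity of $SL(2,\R)/U(1)$ \cite{DPL}. The generalization proposed in \cite{Hwang} starts from a non-compact Hermitian symmetric space $G/H$ and gauges the semisimple part $H'$ of $H$. The center of $H$ remains as the only time-like direction. In rank two and higher, to which we restrict ourselves, the possible Lie algebras are $\mf{su}(p,q)$ with $p+q\geq3$, $\mf{so}(p,2)$ with $p\geq5$, $\mf{so}^*(2n)$ with $n\geq5$, $\mf{sp}(2n,\R)$ with $n\geq2$, $E_{6|-14}$ and $E_{7|-25}$.

Bj\"ornsson and Hwang \cite{BH1} studied these models in the BRST formulation \cite{KS}, which couples a representation of $\hat{\mf g}$ to an auxiliary representation of $\hat{\mf h}'$. They proved unitarity when the first is antidominant and the second is integrable. They also stated that integrality is necessary, but the proof holds only in rank two \cite{BH2}. In \cite{BH3} they asked which dominant auxiliary weights give unitarity for all antidominant weights. For $\mf{su}(n,1)$ they showed that integrality is needed if all horizontal components of the auxiliary weight are positive. For the other algebras they found conditions on selected horizontal components, under additional inequalities. Whether the non-integer weights that pass these tests are unitary at higher grades was left open, and we know of no published answer.

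We will show that they are not. The result, Theorem \ref{main}, covers all the algebras above, all components of the weight and the level. The statements in \cite{BH3} provide one antidominant weight for which unitarity fails. Here it fails for every antidominant weight whose state-space is non-zero. The mechanism, Theorem \ref{general}, does not even require a highest weight representation of $\hat{\mf g}$.

The method of \cite{BH3} needs the signature function of the auxiliary sector, which is hard to compute. We avoid it by constructing the states directly. We use three known ideas. The first is that norms of states with large mode numbers are governed by the central term. Kac, M\"oseneder Frajria and Papi \cite{KMP} used this to prove that a conformal vertex algebra with a unitary positive energy module is unitary. Such a theorem can constrain the level of a coset, but does not distinguish between weights at a given level. The second is to obtain positivity from the Casimir operator, as in \cite[\S11.7]{Kac}. The third is the dynamical Weyl group symmetry of the Knizhnik--Zamolodchikov equation \cite{TV,EV}. Norms of highest weight vectors in tensor products have been studied through extremal projectors in \cite{Mudrov}, and signatures through wall-crossing in \cite{Yee,KL}.

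Section two sets up the formalism, and section three states the main result. In section four we find the signs of the norms of states with large mode numbers. These are used in section five to derive the necessary conditions, and section six contains a discussion. Proposition \ref{brst} and Lemma \ref{reflection} are proved in appendices A and B.

\section{The formalism}

The simple roots of $\mf g$ are $\al^{(1)},\ldots,\al^{(r_{\mf g})}$, and only $\al^{(1)}$ is non-compact. Long roots of $\mf g$ have length squared two. We keep this scalar product for all subalgebras, and ``long'' and ``short'' always refer to $\mf g$. The long non-compact roots are the images of $\pm\al^{(1)}$ under the Weyl group of $\mf h'$. The currents are normalized by
\begin{equation}
[E^{\gamma}_m,E^{-\gamma}_n]=(\gamma,H_{m+n})+km\,\delta_{m+n,0},
\qquad (E^\gamma_m)^\dagger=\pm E^{-\gamma}_{-m},
\label{comm}
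\end{equation}
with the minus sign for non-compact $\gamma$. All weights and levels are real.

The algebra $\mf h'$ is simple, except for $\mf{su}(p,q)$ with $p,q\geq2$, where it has two simple ideals. For a simple ideal $\mf h_s$ we denote the dual Coxeter number by $g_s^\vee$, the highest root by $\theta_s$ and the Dynkin index by $I_s=2/(\theta_s,\theta_s)$. The index is two for $\mf{sp}(2n,\R)$ and one otherwise. The center of $\mf h$ is denoted by $\mf h_0$, and its eigenvalue is called the charge.

As in \cite{BH1}, a weight $\hat\mu=(\mu,k)$ of $\hat{\mf g}$ is antidominant if
\begin{equation}
\mu^i<-1\quad(i=1,\ldots,r_{\mf g}),\qquad k+g^\vee_{\mf g}<(\theta_{\mf g},\mu+\rho_{\mf g}).
\label{anti}
\end{equation}
The Verma module $\cH_{\hat\mu}$ is then irreducible. The auxiliary sector is the irreducible $\hat{\mf h}'$-module $\tilde\cH$ with highest weight $\aux$ and levels $\tilde\kappa_s=-I_sk-2g_s^\vee$. We call $\aux$ \emph{dominant} if
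\begin{equation}
\tilde\mu^i>-1\quad(i=2,\ldots,r_{\mf g}),\qquad \tilde\kappa_s-(\tilde\mu,\theta_s^\vee)>-1 .
\label{dom}
\end{equation}
This includes the strictly dominant weights of \cite{BH3}. We call $\aux$ \emph{integral} if all $\tilde\mu^i$ and $\tilde\kappa_s$ are integers.

The state-space is the relative BRST cohomology for the $\hat{\mf h}'$ and Virasoro constraints. Following \cite{BH3}, we assume that the mass-shell condition imposes no restriction on the grade. Unitarity is then the condition, eq.~(\ref{crit}) below, used throughout that paper:
\begin{equation}
\int d\theta\,\chi^1_\mu(\tau,\phi,\theta)
\left[\chi^{\hat{\mf h}'}_{\tilde\mu}(\tau,\theta)-\Sigma^{\hat{\mf h}'}_{\tilde\mu}(\tau,\theta)\right]=0 .
\label{crit}
\end{equation}
Here $\chi^{\hat{\mf h}'}_{\tilde\mu}$ and $\Sigma^{\hat{\mf h}'}_{\tilde\mu}$ are the character and signature function of $\tilde\cH$. The variables $q=e^{2\pi i\tau}$, $\phi$ and $\theta$ count the grade, the charge and the $\mf h'$-weight, and the integral projects on total weight zero. The function $\chi^1_\mu$ is the joint character of $\cH_{\hat\mu}$ and all ghosts, with odd ghost numbers counted negatively. For antidominant $\hat\mu$ it equals their joint signature function \cite{BH1}.

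A state of definite weight and grade is \emph{primary} if all raising operators of $\hat{\mf h}$, including those of the center, annihilate it. Consider the span of the primaries in $\cH_{\hat\mu}$ with $\mf h'$-weight $-\tilde\mu-2\rho_{\mf h'}$. Let $\cK$ be its quotient by the radical of the Hermitian form.

\begin{proposition}\label{brst}
Let $\hat\mu$ be antidominant. The relative cohomology of the $\hat{\mf h}'$ BRST charge lies at ghost number zero and is isometric to the product of $\cK$ and the Fock space of $\hat{\mf h}_0$. Eq.~(\ref{crit}) holds if and only if $\cK$ has no state of negative norm.
\end{proposition}

This follows from standard arguments \cite{FGZ,HR,BH1}, which we give in Appendix A. We say that the state-space is non-zero if $\cK\neq0$.

\section{Unitarity}

Our main result is the following.

\begin{theorem}\label{main}
Let $\hat\mu$ be antidominant and $\aux$ dominant, and assume that the state-space is non-zero. Then it is unitary if and only if $\aux$ is integral. If $\aux$ is not integral then, for every charge occurring in $\cK$, there are states of positive and of negative norm in $\cK$ at every sufficiently large grade.
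\end{theorem}

Sufficiency is due to \cite{BH1}: a dominant integral module is unitary, so the bracket in eq.~(\ref{crit}) vanishes. Necessity is proved in section five. We prepare for it by describing weights geometrically.

Put
\begin{equation}
t_0=-k,\qquad t_s=-k-g_s^\vee/I_s .
\end{equation}
These numbers are positive when eq.~(\ref{anti}) holds. Choose a basis $e_\beta$ of raising operators of $\hat{\mf h}$ as follows. For a real positive root $\beta=\bar\beta+j\delta$ take $E^{\bar\beta}_j$. For the imaginary root $j\delta$ take the modes $H^a_j$, where the $H^a$ are orthonormal and each lies in one ideal. Sums over $\beta$ run over this basis. We write $f_\beta=e_\beta^\dagger$, and $t_\beta=t_s$ if $e_\beta$ belongs to $\hat{\mf h}_s$, including $s=0$.

A state of horizontal weight $\nu$ is said to have \emph{position} $x=-\nu-\rho_{\mf h'}$. The position includes the component along the center. We define
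\begin{equation}
\beta(x)=(\bar\beta,x)+jt_\beta,\qquad
\cA=\{x:\ \beta(x)>0\ \mbox{for all positive }\beta\},
\end{equation}
and call $\cA$ the alcove. To a node $j$ of the affine Dynkin diagram of a simple ideal, with simple root $\al_j$, we attach
\begin{equation}
x_j=\al_j(x),\qquad X_j=\frac{2x_j}{(\al_j,\al_j)} .
\end{equation}
The node is \emph{integral} if $X_j\in\Z$. For states in $\cK$, the numbers $X_j-1$ are the Dynkin labels of $\aux$. Thus $\aux$ is dominant when these states lie in $\cA$, and integral when all nodes are integral. Finally, we call $x\in\cA$ \emph{mobile} if every simple ideal has a node with $x_j>1$.

\begin{lemma}\label{mobile}
Let $\hat\mu$ be antidominant. The position $x^\circ$ of the highest weight state lies in $\cA$, and every position in $\cA$ that occurs in $\cH_{\hat\mu}$ is mobile.
\end{lemma}
\prf Fix a simple ideal, and let $j=0$ be its affine node. For the other nodes $X_j^\circ>0$ by eq.~(\ref{anti}). The weight $y=-\mu-\rho_{\mf g}$ has positive scalar product with all positive roots, so
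\[
(\theta_s,x^\circ)=(\theta_s,y)<(\theta_{\mf g},y)<-k-g^\vee_{\mf g}.
\]
Hence $X_0^\circ>D$, where $D=I_sg^\vee_{\mf g}-g^\vee_s$ is a positive integer. This gives $x^\circ\in\cA$.

Let $a_j^\vee$ be the comarks of the ideal, and set $L(x)=\sum_ja_j^\vee(\lceil X_j\rceil-1)$. Then $L(x^\circ)\geq D$. If $x$ occurs in $\cH_{\hat\mu}$, each $X_j-X_j^\circ$ is an integer. Since $\sum_ja_j^\vee X_j$ does not depend on $x$, we get $L(x)=L(x^\circ)\geq D$.

If all $x_j\leq1$, then $X_j\leq1$ for long nodes and $X_j\leq2$ for short nodes. So $L(x)\leq S$, the sum of the comarks of the short nodes. For simply laced $\mf g$ we have $S=0<D$. For $\mf{so}(2n+1,2)$ we have $S=1$ and $D=2$, and for $\mf{sp}(2n,\R)$ we have $S=n$ and $D=n+2$. In each case this is a contradiction. $\Box$

\medskip
In \cite{BH3} the auxiliary weights of interest are those which admit a BRST invariant ground-state. For these, Theorem \ref{main} gives a complete answer.

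\begin{corollary}\label{cor}
Let $a^\vee_i$ be the comarks of $\mf g$, and assume that $\tilde\mu^i>-1$ for all $i$ and
\begin{equation}
\sum_{i=2}^{r_{\mf g}}a_i^\vee(\tilde\mu^i+1)<-k-g^\vee_{\mf g}.
\label{ground}
\end{equation}
Then the state-space is unitary for all antidominant $\hat\mu$ if and only if $\aux$ is integral.
\end{corollary}
\prf The assumptions say precisely that $\mu^i=-\tilde\mu^i-2$, $i\geq2$, extends to an antidominant weight, by taking $\mu^1$ slightly below $-1$. For this weight the highest weight state lies in $\cK$. By Lemma \ref{mobile}, $\aux$ is dominant, and Theorem \ref{main} applies. $\Box$

\medskip
For $\mf{su}(n,1)$, eq.~(\ref{ground}) reads $\tilde\kappa>(\tilde\mu,\theta_s)$. In this case the corollary is Theorem 3 of \cite{BH3} with the assumption $\tilde\mu^i>0$ removed.

\section{Norms of states with large mode numbers}

In this section and the next, $\cM$ is any $\hat{\mf g}$-module with the following properties. Its level makes all $t_s$ positive. It is spanned by states of definite weight and grade, and each state is annihilated by all sufficiently large positive modes. It carries a Hermitian form obeying eq.~(\ref{comm}), for which the grade operator $N$ is Hermitian.

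Let $\psi\in\cM$ be a primary with non-zero norm and position $x$. Multiplying the form by a real constant, we take $\langle\psi|\psi\rangle=1$ in the proofs. We want to produce new primaries from the states
\begin{equation}
w_\ep=E^\gamma_{-m}\psi,\qquad \ep=(\gamma,m),
\end{equation}
where $\gamma$ is a non-compact root and $m\in\Z$. The state $w_\ep$ has position $x-\gamma$. Its norm $G(\ep)$ vanishes for large negative $m$. For large positive $m$, eq.~(\ref{comm}) gives
\begin{equation}
G(\gamma,m)=|k|m+(\gamma,\nu),
\label{G}
\end{equation}
where $\nu$ is the weight of $\psi$.

\subsection{A recursion for the norms}

Under commutators with $\hat{\mf h}$, the modes $E^\gamma_{-m}$ span a level zero module $\mathcal E$. We declare its basis $|\ep\rangle$ orthonormal, so that $f_\beta=e_\beta^\dagger$ holds on $\mathcal E$ as well. The operator $e_\beta$ maps $|\ep\rangle$ to a multiple of $|\ep+\beta\rangle$, where $\ep+\beta=(\gamma+\bar\beta,m-j)$. Since $\psi$ is primary,
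\begin{equation}
e_\beta w_\ep=\langle\ep+\beta|e_\beta|\ep\rangle\,w_{\ep+\beta}.
\label{raise}
\end{equation}
We write $\ep'\succ\ep$ if $\ep'-\ep$ is a non-empty sum of positive roots of $\hat{\mf h}$.

Let $K$ be the difference between $N$ and the Sugawara zero mode of $\hat{\mf h}$, shifted by a constant so that $K\psi=0$. It is Hermitian and commutes with $\hat{\mf h}$. Write $a\cdot b=\sum_s(a_s,b_s)/t_s$, where the sum is over the components in all ideals, including the center. On any state with the weight and grade of $w_\ep$ we have
\begin{equation}
K=c_x(\ep)+\sum_\beta t_\beta^{-1}f_\beta e_\beta,\qquad
c_x(\gamma,m)=m-x\cdot\gamma+\tfrac12\gamma\cdot\gamma .
\label{K}
\end{equation}
On functions $F(\gamma,m)$ that vanish for large negative $m$, define
\begin{equation}
\begin{aligned}
(\cD_xF)(\ep)&=c_x(\ep)F(\ep)+\sum_{\ep'\succ\ep}A(\ep,\ep')F(\ep'),\\
A(\ep,\ep')&=\sum_\beta t_\beta^{-1}\,|\langle\ep'|e_\beta|\ep\rangle|^2 .
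\end{aligned}
\end{equation}
The coefficients $A$ are non-negative, bounded, and unchanged by a common shift of $m$ and $m'$. For every polynomial $P$,
\begin{equation}
\langle w_\ep|P(K)|w_\ep\rangle=(P(\cD_x)G)(\ep).
\label{transfer}
\end{equation}
This follows by induction on the degree. Insert eq.~(\ref{K}) for one factor $K$, move $f_\beta$ to the left through the others, and use eq.~(\ref{raise}).

Now let $y\in\cA$, and let $\ep=(\gamma,n)$ with $\gamma$ long. If $\ep'=(\gamma',m')=\ep+\beta_1+\ldots+\beta_l$ with $l\geq1$ and all $\beta_a$ positive, then
\begin{equation}
c_y(\ep)-c_y(\ep')=\sum_{a=1}^l\frac{\beta_a(y)}{t_{\beta_a}}+\tfrac12(\gamma\cdot\gamma-\gamma'\cdot\gamma')>0 .
\label{gap}
\end{equation}
Indeed, the last term vanishes if $\gamma'$ is long. If $\gamma'$ is short, $\mf h'$ is simple and the two roots have the same central component, so the term is positive. For a fixed integer $m_0$ we may therefore define
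\begin{equation}
P_{y,\ep}(z)=\prod_{\ep'\succ\ep,\ m'\geq-m_0}\frac{z-c_y(\ep')}{c_y(\ep)-c_y(\ep')} .
\end{equation}
The product is finite.

\begin{lemma}\label{project}
Let $y\in\cA$, $\ep=(\gamma,n)$ with $\gamma$ long, and $P=P_{y,\ep}$.
\begin{enumerate}
\item[i)] Let $v_{\ep'}\in\cM$, for $\ep'\succeq\ep$, be states of definite weight and grade that vanish for $m'<-m_0$. Assume that $(K-c_y(\ep'))v_{\ep'}$ and all $e_\beta v_{\ep'}$ lie in the $\hat{\mf h}$-module generated by the $v_{\ep''}$ with $\ep''\succ\ep'$. Then $u=P(K)v_\ep$ is annihilated by all $e_\beta$, and $\langle u|u\rangle=\langle v_\ep|P(K)|v_\ep\rangle$.
\item[ii)] Let $F$ be a real function that vanishes for $m<-m_0$ and tends to $+\infty$ as $m\to\infty$. Then $(P(\cD_y)F)(\ep)>0$ for all sufficiently large $n$.
\end{enumerate}
\end{lemma}
\prf i) Let $\mathcal N$ be the module generated by the $v_{\ep'}$ with $\ep'\succ\ep$. Adding these generators one at a time, larger ones first, gives a finite filtration of $\mathcal N$. On the successive quotients $K$ acts as $c_y(\ep')$. Hence $P(K)\mathcal N=0$, and $e_\beta u=P(K)e_\beta v_\ep=0$. Since $P(c_y(\ep))=1$ we have $u-v_\ep\in\mathcal N$. Thus $\langle u|u\rangle=\langle v_\ep|P(K)|u\rangle=\langle v_\ep|P(K)|v_\ep\rangle$.

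ii) On the finite set of $\ep'\succeq\ep$ with $m'\geq-m_0$, the operator $\cD_y$ is a triangular matrix. Let $p$ be the row of $P(\cD_y)$ labelled by $\ep$, so that the number to be estimated is $\sum p(\ep')F(\ep')$. We have $p(\ep)=1$, and $p\cD_y=c_y(\ep)p$ by the Cayley--Hamilton theorem. For $\ep'\succ\ep$ this reads
\begin{equation}
\left[c_y(\ep)-c_y(\ep')\right]p(\ep')=\sum_{\ep\preceq\ep''\prec\ep'}p(\ep'')A(\ep'',\ep').
\label{rec}
\end{equation}
By eq.~(\ref{gap}), this recursion determines $p$ and gives $p\geq0$. It also shows that $p(\gamma',n-d)$ depends on $\gamma'$ and $d$, but not on $n$.

Let $S_d\geq1$ be the sum of $p(\gamma',n-d')$ over all $\gamma'$ and $0\leq d'\leq d$. For $m'=n-d$ the bracket in eq.~(\ref{rec}) is at least $d-b$, with a constant $b$. Since $A$ is bounded, there is a constant $C$ with
\[
0\leq S_d-S_{d-1}\leq\frac{C}{d-b}\,S_d\qquad(d>b).
\]
Therefore $S_d/S_{d-1}\to1$. Choose $m_1>0$ and $M$ such that $F\geq1$ for $m\geq m_1$ and $|F|\leq M$ for $m<m_1$. Then
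\[
\sum p(\ep')F(\ep')\geq S_{n-m_1}-M\left(S_{n+m_0}-S_{n-m_1}\right),
\]
which is positive for large $n$. $\Box$

\begin{lemma}\label{inside}
Let $\psi$ be a primary with non-zero norm and position $x\in\cA$, and let $\gamma$ be a long non-compact root. For every sufficiently large $n$ there is a primary with position $x-\gamma$, $n$ grades above $\psi$, whose norm has the same sign as that of $\psi$.
\end{lemma}
\prf By eqs.~(\ref{raise}) and (\ref{K}), part i) of Lemma \ref{project} applies with $y=x$, $v_{\ep'}=w_{\ep'}$ and $m_0$ large. By eq.~(\ref{transfer}), the resulting state has norm $(P(\cD_x)G)(\ep)$. This is positive for large $n$, by eq.~(\ref{G}) and part ii). $\Box$

\medskip
Note that $x-\gamma$ need not lie in the alcove. We next consider the way back.

\subsection{Returning through a wall}

Let $\al$ be a simple root of $\hat{\mf h}'$, and set
\begin{equation}
\ell=\frac{2}{(\al,\al)}\in\{1,2\},\qquad \xi=-\ell\,\al(x),\qquad s_\al x=x+\xi\bar\al .
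\end{equation}
The operators $e=\sqrt\ell\,e_\al$, $f=\sqrt\ell\,f_\al$ and $h=[e,f]$ form a standard $\mf{sl}(2)$ triple, and $h\psi=(\xi-1)\psi$. The basis of $\mathcal E$ splits into $\al$-strings with at most three elements. The reflection $s_\al$ reverses each string, and $s_\al(\ep+\beta)=s_\al\ep+s_\al\beta$.

\begin{lemma}\label{reflection}
Let $\xi\notin\Z$. Then $c_{s_\al x}(s_\al\ep)=c_x(\ep)$, and there is a linear operator $R$ on functions with
\begin{equation}
R\,\cD_x=\cD_{s_\al x}R .
\label{inter}
\end{equation}
On each string $R$ acts by a real matrix that depends only on $\xi$ and the length of the string, and it leaves constants fixed. For a string $\ep,\ldots,\ep+\ell\al$ with $\ell+1$ elements, and $F_j=F(\ep+j\al)$,
\begin{equation}
\frac{\xi-\ell}{\xi}\,(RF)(s_\al\ep)=
\begin{cases}
F_0-\dfrac{F_1}{\xi} & \ell=1,\\[3mm]
F_0-\dfrac{2F_1}{\xi-1}+\dfrac{2F_2}{\xi(\xi-1)} & \ell=2.
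\end{cases}
\label{top}
\end{equation}
\end{lemma}

The operator $R$ is a dynamical reflection in the sense of \cite{TV,EV}. Appendix B contains a direct proof.

\begin{lemma}\label{back}
Let $\psi$ be a primary with non-zero norm and position $x$, where $s_\al x\in\cA$ and $\xi\notin\Z$. Let $\gamma$ be a long non-compact root with $(\gamma,\bar\al)=-1$. For every sufficiently large $n$ there is a primary with position $x-\gamma$, $n$ grades above $\psi$, whose norm has the sign of $(\xi-\ell)\langle\psi|\psi\rangle$.
\end{lemma}
\prf We first apply the extremal projector of $\mf{sl}(2)$. With $\eta$ the eigenvalue of $h$ on $w_{\ep'}$, which is not an integer, put
\begin{equation}
z_{\ep'}=\sum_{j\geq0}\frac{(-1)^j}{j!\,(\eta+2)(\eta+3)\cdots(\eta+j+1)}\,f^je^jw_{\ep'} .
\label{z}
\end{equation}
Then $ez_{\ep'}=0$. The states $f^az_{\ep'}$ span the same space as the states $f^aw_{\ep'}$, and this space is stable under all $e_\beta$.

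For $\beta\neq\al$, the state $e_\beta z_{\ep'}$ is therefore a combination of the states $f^az_{\ep'+\beta+a\al}$ with $a\geq0$. Consider the largest $a$ with a non-zero term. As the eigenvalues of $h$ are not integers, $e^ae_\beta z_{\ep'}\neq0$. This state equals $((\mathrm{ad}\,e)^ae_\beta)z_{\ep'}$, so $\beta+a\al$ is a root. Thus only states $z_{\ep'+\beta'}$ occur, with $\beta'\neq\al$ a positive root. For these, $s_\al\beta'$ is positive too.

Let $\ep=(\gamma,n)$ and $y=s_\al x$. By the previous paragraph, eq.~(\ref{K}) and Lemma \ref{reflection}, the states $v_{\ep'}=z_{s_\al\ep'}$ satisfy the assumptions of Lemma \ref{project}~i) at the point $y$. We take $m_0$ so large that $w_{\ep'}=0$ on every string that meets $m'<-m_0$. With $P=P_{y,s_\al\ep}$, the state $u=P(K)z_\ep$ is annihilated by all $e_\beta$, and
\[
\langle u|u\rangle=\langle z_\ep|P(K)|z_\ep\rangle=\langle w_\ep|P(K)|z_\ep\rangle .
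\]
The second equality holds because $z_\ep-w_\ep$ is in the image of $f$.

Since $\gamma$ is long, $\ep$ is the lowest element of a string with $\ell+1$ elements, and $\eta=\xi-1-\ell$. The norm of $e^j|\ep\rangle$ is $1,1$ along the string if $\ell=1$, and $1,2,4$ if $\ell=2$. Inserting eq.~(\ref{z}) and using eq.~(\ref{transfer}), we find that $\langle u|u\rangle$ is the right-hand side of eq.~(\ref{top}) for $F=P(\cD_x)G$. By eq.~(\ref{inter}),
\begin{equation}
\langle u|u\rangle=\frac{\xi-\ell}{\xi}\,\bigl(P(\cD_y)RG\bigr)(s_\al\ep).
\end{equation}
Along a string $m$ changes by at most two, and $R$ fixes constants. Hence $RG=|k|m+O(1)$ for large $m$. By Lemma \ref{project}~ii), the last factor is positive for large $n$. Finally, $\xi=\ell\,\al(y)>0$. $\Box$

\section{Necessary conditions for unitarity}

By a \emph{step} we mean a move $x\to x+\gamma$, with $\gamma$ a long non-compact root. It is \emph{inner} if both ends lie in $\cA$. By Lemma \ref{inside}, a step starting in the alcove preserves the sign of the norm. We will show that it is possible to reach a wall belonging to a non-integral node, and to cross it without meeting any other wall.

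Since $\gamma$ is long, $(\gamma,\bar\beta)\in\{0,\pm1\}$ for all compact roots $\bar\beta$. A step thus changes each $x_j$ by $0$ or $\pm1$, and does not change which nodes are integral. The projection of $\gamma$ on each simple ideal is non-zero, and the $\bar\al_j$ of that ideal obey a linear relation with positive coefficients. So in each ideal a step raises some $x_j$ and lowers another. In particular, the end point of an inner step is mobile.

For a node $j$, let $W_j$ be the finite group generated by the reflections in the $\bar\al_a$, where $a\neq j$ runs over the nodes of the same ideal. Every $W_j$-orbit of long non-compact roots contains a $\gamma$ with $(\gamma,\bar\al_a)\geq0$ for all $a\neq j$. Necessarily $(\gamma,\bar\al_j)=-1$, and we say that this step \emph{lowers only $j$}. If $x_j>1$, it preserves the alcove inequalities of that ideal.

When there are two simple ideals, their Weyl groups act independently. Any step prescribed in one ideal can therefore be chosen so that, in the other, it lowers only a node with $x_j>1$. In particular, an inner step exists from every mobile point.

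\begin{lemma}\label{walk}
Let $x\in\cA$ be mobile and have a non-integral node. Then a sequence of inner steps, possibly empty, leads to a point $y$ with the following property. There are a non-integral node $i$ and a long non-compact root $\gamma$ such that
\[
y_i<1,\qquad(\gamma,\bar\al_i)=-1,\qquad s_{\al_i}(y+\gamma)\in\cA .
\]
\end{lemma}
\prf By the remark above, we need only consider one ideal that has a non-integral node $i$. The value $x_i=1$ cannot occur. We lower only $i$ until we reach a point $y$ with $y_i<1$. As $y$ is mobile, there is a node $j$ with $y_j>1$.

We must arrange that $\beta(y+\gamma)>0$ for all positive roots $\beta\neq\al_i$. It suffices that $\beta(y)>1$ whenever such a root has $(\gamma,\bar\beta)=-1$. This is automatic if $\beta$ contains $\al_j$. The remaining roots belong to the finite root system obtained by deleting the node $j$.

\paragraph{1. $\mf g=\mf{sp}(2n,\R)$:} The nodes form a cycle, and the steps are the transfers of one unit from a node to a neighbor. By inner steps we pass a unit from $j$ along the chain of nodes other than $i$, until it reaches a neighbor of $i$. We keep the names $y$ and $j$ for the new point and this neighbor. Let $\gamma$ transfer a unit from $i$ to its other neighbor, which is $j$ itself if $n=2$. A positive root that contains $\al_i$ but not $\al_j$ either equals $\al_i$, or contains $\al_i$ and the other neighbor once each. In the second case it is orthogonal to $\gamma$. This proves the lemma for these algebras.

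\paragraph{2. All other algebras:} Now at most one node is short. Delete $j$, and let $\Gamma$ be the connected component containing $i$. It is a tree. Some long non-compact root is not orthogonal to $\bar\al_i$. Take its $W_j$-conjugate $\gamma_0$ that lowers only $j$. Then $(\gamma_0,\bar\al_{i_0})=1$ for some $i_0\in\Gamma$.

Among the non-integral nodes of $\Gamma$ with $y_i<1$, choose $i$ closest to $i_0$. Let $i_0,i_1,\ldots,i_l=i$ be the path joining them. Write $s_a$ for the reflection in $\bar\al_{i_a}$, and put $\gamma_{a+1}=s_a\gamma_a$.

We claim that $(\gamma_a,\bar\al_{i_a})=1$ for $0\leq a\leq l$. Suppose that this holds for some $a<l$. The node $i_{a+1}$ is not joined to $i_0,\ldots,i_{a-1}$, so
\[
(\gamma_{a+1},\bar\al_{i_{a+1}})=(\gamma_0,\bar\al_{i_{a+1}})-(\bar\al_{i_{a+1}},\bar\al_{i_a}^\vee).
\]
The left-hand side is at most one. On the right, the first term is non-negative and the second contributes at least one. This proves the claim, and also gives $(\bar\al_{i_{a+1}},\bar\al_{i_a}^\vee)=-1$. A short node is therefore never followed by a long one, so $i_0,\ldots,i_{l-1}$ are long. If $l\geq1$, the node $i_{l-1}$ is either integral or, by the choice of $i$, has $y_{i_{l-1}}>1$. In both cases $y_{i_{l-1}}\geq1$.

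Set $\gamma=\gamma_{l+1}=w\gamma_0$ with $w=s_l\cdots s_0$. Then $(\gamma,\bar\al_i)=-1$. Let $\beta$ be a positive root that does not contain $\al_j$ and has $(\gamma,\bar\beta)=-1$. Since $\gamma_0$ is dominant for the finite root system, $w^{-1}\bar\beta$ is negative in that system. Hence $\bar\beta=\bar\al_i$, or $\bar\beta=s_l\cdots s_{a+1}\bar\al_{i_a}$ for some $a<l$. In the second case $\beta$ contains both $\al_i$ and $\al_{i_{l-1}}$, so $\beta(y)\geq y_i+y_{i_{l-1}}>1$. $\Box$

\medskip
We collect the results of the last two sections in a theorem.

\begin{theorem}\label{general}
Let $\cM$ be a module as in section four. Assume that it contains a primary $\psi$ with non-zero norm, whose position $x\in\cA$ is mobile and has a non-integral node. Then, for every sufficiently large $n$, there are primaries with position $x$ of both positive and negative norm, $n$ grades above $\psi$.
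\end{theorem}
\prf Take $y$, $i$ and $\gamma$ from Lemma \ref{walk}. Apply Lemma \ref{inside} to each inner step from $x$ to $y$, and once more to the step from $y$ to $y+\gamma$. This gives a primary at $y+\gamma$ whose norm has the same sign as that of $\psi$.

For this position and $\al=\al_i$ we have $\xi=\ell(1-y_i)$. It is not an integer, and $0<\xi<\ell$. Lemma \ref{back} therefore gives a primary at $y$ with the opposite sign. We retrace the inner steps to $x$, which preserves this sign. The mode number of the last step can be any sufficiently large integer.

An inner step from $x$ followed by its reverse gives, in the same way, primaries with the sign of $\psi$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Assume that $\aux$ is not integral, and fix a charge occurring in $\cK$. The form on $\cK$ is non-degenerate, so there is a primary with this charge and non-zero norm. Its position lies in $\cA$ and has a non-integral node. It is mobile by Lemma \ref{mobile}. Theorem \ref{general} gives primaries of both signs with the same position, and hence the same $\mf h'$-weight and charge, at all large grades. By Proposition \ref{brst}, eq.~(\ref{crit}) fails. $\Box$

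\medskip
As an example, take $\mf g=\mf{su}(4,1)$, an integer $\tilde\kappa\geq1$ and $\tilde\mu=(0,a,0)$ with $0<a<1$. The vanishing components place this weight outside the results of \cite{BH3}. In terms of the three horizontal $x_j$, a suitable walk is
\[
(1,1+a,1)\to(2,a,1)\to(3,a-1,1)\to(2,a,1)\to(1,1+a,1).
\]
The third step returns through a wall with $\xi=1-a$ and reverses the sign. The other steps preserve it.

\section{Discussion}

Integrality of the weights and the level is necessary as well as sufficient for unitarity in all the models considered. The proof also suggests why an analysis at grade zero leaves so many cases open. At that grade only the negative non-compact roots create states. At higher grades all non-compact roots are available, and every step can be reversed.

Antidominance of $\hat\mu$ entered the necessity proof only through Proposition \ref{brst} and Lemma \ref{mobile}. In any other module, a primary of weight $-\tilde\mu-2\rho_{\mf h'}$ with non-zero norm still defines a non-trivial class for the $\hat{\mf h}'$ BRST charge. Theorem \ref{general} therefore shows that a mobile non-integral weight cannot be rescued by changing the $\hat{\mf g}$-module, as long as one such state remains.

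Our treatment has some limits. We have not considered non-dominant auxiliary weights, which admit no BRST invariant ground-state, or the supersymmetric models. We have also given no bound on the first grade with negative norms. For a fixed $\hat\mu$ the mass-shell condition restricts the grade \cite{BH1}, and we make no claim that negative norms appear within that range. This restriction is absent once spectrally flowed sectors are included, as proposed for these models in \cite{BF}. Flow along the center of $\mf h$ leaves the coset states and their norms unchanged, while the time-like contribution to $L_0$ becomes arbitrarily negative.

\appendix

\section{Proof of Proposition \ref{brst}}

Let $Q$ be the $\hat{\mf h}'$ BRST charge, and let $\hat{\mf n}_\pm$ be the raising and lowering subalgebras of $\hat{\mf h}'$. The relative complex is the part of
\[
\cH_{\hat\mu}\otimes\tilde\cH\otimes\Lambda(\hat{\mf n}_+^*)\otimes\Lambda(\hat{\mf n}_-)
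\]
with total $\mf h'$-weight zero. The ghost vacuum has weight $2\rho_{\mf h'}$. The two exterior algebras are generated by the $c$- and $b$-ghost creation operators, which have ghost numbers $1$ and $-1$. At fixed grade and charge the complex is finite dimensional.

Every excitation lowers the affine weight by a sum of positive roots of $\hat{\mf g}$. Define the degree of a state as the height of the part of this sum carried by $\cH_{\hat\mu}$ and the $c$-ghosts. No term of $Q$ lowers the degree. The terms that preserve it form $Q_0=d+\partial$. Here $d$ is the Lie algebra cohomology differential of $\hat{\mf n}_+$ on $\cH_{\hat\mu}$, and $\partial$ is the homology differential of $\hat{\mf n}_-$ on $\tilde\cH$. The cohomology of $Q_0$ is thus the part of total weight zero in
\[
H^*(\hat{\mf n}_+,\cH_{\hat\mu})\otimes H_*(\hat{\mf n}_-,\tilde\cH).
\]

The Verma module $\cH_{\hat\mu}$ is free over $U(\hat{\mf n}_-)$, so its higher $\hat{\mf n}_-$-homology vanishes. Its form is non-degenerate, so by duality $H^j(\hat{\mf n}_+,\cH_{\hat\mu})=0$ for $j>0$. Also, $H_0(\hat{\mf n}_-,\tilde\cH)$ is spanned by the highest weight state. Hence $Q_0$ has no cohomology at positive ghost number. At ghost number zero its cohomology is represented by the states
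\begin{equation}
\psi\otimes|\tilde\mu\rangle\otimes|0\rangle_{ghost},\qquad\hat{\mf n}_+\psi=0,
\label{standard}
\end{equation}
where $\psi$ has $\mf h'$-weight $-\tilde\mu-2\rho_{\mf h'}$. These states are annihilated by the full $Q$.

The lowest degree component of a $Q$-closed state is $Q_0$-closed. At non-negative ghost number we can remove it by subtracting a $Q$-exact state and, at ghost number zero, a state of the form (\ref{standard}). This procedure ends after finitely many steps. So the cohomology of $Q$ vanishes at positive ghost number, and at ghost number zero it is spanned by the states (\ref{standard}).

The complex has a non-degenerate form that pairs opposite ghost numbers, and $Q$ is Hermitian. The induced form on the cohomology is therefore non-degenerate. It follows that the cohomology also vanishes at negative ghost number, and that it equals the space of states (\ref{standard}) modulo the radical. Since $k\neq0$, the Fock space of $\hat{\mf h}_0$ factors out, leaving $\cK$.

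The Euler character and the signature of the complex equal those of its cohomology. The Fock space of $\hat{\mf h}_0$ has character $\prod_m(1-q^m)^{-1}$ and signature function $\prod_m(1+q^m)^{-1}$. The Virasoro ghosts contribute $\prod_m(1-q^m)^2$ and $\prod_m(1-q^m)(1+q^m)$, respectively. Up to an overall power of $q$, the left-hand side of eq.~(\ref{crit}) is therefore
\[
2\prod_{m=1}^\infty(1-q^m)\sum_{N,p}n_-(N,p)\,q^Ne^{ip\phi},
\]
where $n_-(N,p)$ is the number of negative directions in $\cK$ at grade $N$ and charge $p$. It vanishes if and only if all $n_-(N,p)$ do. $\Box$

\section{Proof of Lemma \ref{reflection}}

We regard a function $F$ as a diagonal operator on $\mathcal E$, so that
\[
\cD_xF=c_xF+\sum_\beta t_\beta^{-1}f_\beta Fe_\beta .
\]
On $\mathcal E$ the operator $h$ has eigenvalues $\ell(\gamma,\bar\al)$. Eq.~(\ref{K}) gives $c_x(\ep+\al)-c_x(\ep)=(\xi+h+1)/(\ell t_\al)$, with $h$ evaluated at $\ep$. Hence
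\[
c_x=c^\perp+\frac{1}{2\ell t_\al}\left(\xi h+\tfrac12h^2\right),
\]
where $c^\perp$ is constant on each string. Replacing $x$ by $s_\al x$ subtracts $\xi h/(\ell t_\al)$. This changes $\xi$ into $-\xi$ and leaves $c^\perp$ fixed, which proves the first claim. We now write
\[
\cD_x=\cD^\perp+\frac{1}{2\ell t_\al}B_\xi,\qquad
\cD_{s_\al x}=\cD^\perp+\frac{1}{2\ell t_\al}B_{-\xi},
\]
where
\[
B_\xi F=\left(\xi h+\tfrac12h^2\right)F+2fFe,\qquad
\cD^\perp F=c^\perp F+\sum_{\beta\neq\al}t_\beta^{-1}f_\beta Fe_\beta .
\]

The algebra $\mf{sl}(2)$ acts on operators by commutators. On diagonal operators its Casimir operator is $CF=[f,[e,F]]$. The $e_\beta$ with $\beta\neq\al$ span a sum of finite dimensional $\mf{sl}(2)$-modules, on each of which $t_\beta$ is constant, and the $f_\beta$ form the dual basis. The sum in $\cD^\perp$ is therefore $\mf{sl}(2)$-invariant, and $\cD^\perp$ commutes with $C$. For each matrix element only finitely many terms contribute.

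On a string, $C$ has eigenvectors $U_j$ with eigenvalues $j(j+1)$. We list their components in order of increasing $h$. For a string with one element, $U_0=1$ and $B_\xi=0$. For two elements, $U_0=(1,1)$ and $U_1=(-1,1)$, and
\[
B_\xi U_0=\tfrac32U_0+(\xi-1)U_1,\qquad
B_\xi U_1=(\xi+1)U_0-\tfrac12U_1 .
\]
For three elements, $U_0=(1,1,1)$, $U_1=(-1,0,1)$ and $U_2=(1,-2,1)$, and
\begin{align*}
B_\xi U_0&=4U_0+2(\xi-1)U_1,\\
B_\xi U_1&=\tfrac43(\xi+1)U_0+2U_1+\tfrac23(\xi-2)U_2,\\
B_\xi U_2&=2(\xi+2)U_1-2U_2 .
\end{align*}
Define $RU_j=r_jU_j$, where
\[
r_0=1,\qquad r_1=\frac{1+\xi}{1-\xi},\qquad r_2=\frac{(1+\xi)(2+\xi)}{(1-\xi)(2-\xi)} .
\]
The formulae above give $RB_\xi=B_{-\xi}R$. As $R$ is a polynomial in $C$, it commutes with $\cD^\perp$. This proves eq.~(\ref{inter}).

Finally, expanding $F$ in the $U_j$, the highest component of $RF$ on strings with two and three elements is
\[
\frac{F_0+F_1}{2}+r_1\frac{F_1-F_0}{2}=\frac{\xi F_0-F_1}{\xi-1}
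\]
and
\begin{align*}
&\frac{F_0+F_1+F_2}{3}+r_1\frac{F_2-F_0}{2}+r_2\frac{F_0-2F_1+F_2}{6}\\
&\qquad=\frac{\xi(\xi-1)F_0-2\xi F_1+2F_2}{(\xi-1)(\xi-2)},
\end{align*}
respectively. This is eq.~(\ref{top}). $\Box$

\end{document}
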